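# Self-Optimization Beyond Symmetric Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Populations that climb the gradients of their own success are known to increase their overall success if their interactions are symmetric, or become so after a rescaling. We ask what remains of this principle for other interactions. For contact interactions, we prove that exact self-optimization holds in a full neighbourhood of every symmetric payoff matrix with non-vanishing principal minors, for any number of populations and any mixture of attraction and repulsion. The optimized quantity is the overall success with weights that depend on the local composition. For interactions of finite range, we prove a converse of the classical result: for a generic interaction kernel and any irreducible payoff matrix, an optimized quantity of whatever form exists only if the matrix can be symmetrized. Otherwise, the system has a clustered state that oscillates forever. Both results concern the noise-free equations.

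## 1 Introduction

A quantity that can only grow says a great deal about a system whose equations cannot be solved. It excludes perpetual motion and singles out the states in which the evolution may end. For driven many-particle systems, such a quantity was found by Helbing and Vicsek [1]. They showed that populations pursuing their own success also increase the overall success, provided that the payoff matrix is symmetric. They suggested that slightly asymmetric systems would still be approximately optimal.

Their equations are now studied as generalized Busenberg–Travis systems [2], and three kinds of Lyapunov functions are available:

1. The overall success, or "Rao entropy", can be used whenever constant positive weights make the matrix symmetric ("detailed balance"). This extends to interactions of finite range [3,4].
2. A weighted Boltzmann entropy can be used under a definiteness condition on the matrix, which holds if self-interactions dominate (cf. [5]).
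3. Further entropies exist for two populations [6,7] and for matrices of a special form [8].

The recent systematic construction of Chen, Jüngel and Zhang [7] relies on Onsager symmetry and is overdetermined for more than two populations. Without that symmetry one faces a matrix inequality, whose general solution they describe as open. In the opposite direction, asymmetric interactions are known to produce waves in particular models [9,10]. Gess and Nikolaev [11] have proved this for two diffusing populations of which one pursues the other.

This leaves the following questions:

1. Does a slightly asymmetric, segregating system optimize some quantity exactly?
2. If so, how is this quantity constructed, and how is it related to success?
3. For which payoff matrices is there no optimized quantity at all?

We answer the first two for the model of [1], and the third for its finite-range version.

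## 2 An Example: Three Competing Populations

In the model of [1], the densities $\rho_a(x,t)$ of $A$ populations on a ring of length $I$ obey

$$\partial_t\rho_a+\partial_x\big(c\,\rho_a\,\partial_xS_a\big)=0,\tag{1}$$

$$S_a=\sum_b S_{ab}\,\rho_b .\tag{2}$$

Here $S_a$ is the success of population $a$, $\mathsf S=(S_{ab})$ is the payoff matrix, and $c(x,t)\ge0$ is a common mobility. Consider three populations that avoid each other more than their own kind, with a small cyclic bias:

$$\mathsf S=-\begin{pmatrix}1&\beta+\eta&\beta-\eta\\ \beta-\eta&1&\beta+\eta\\ \beta+\eta&\beta-\eta&1\end{pmatrix},\qquad 0<|\eta|<\beta-1 .\tag{3}$$

The eigenvalues $\beta-1\pm i\sqrt3\,\eta$ make the equal mixture unstable, as in lane formation.

By partial integration, a functional $\int\phi(\rho)\,dx$ changes at the rate $\int c\,\Pi\,dx$, where

$$\Pi(\rho,\xi)=\sum_b\rho_b\,(\phi''\xi)_b\,(\mathsf S\xi)_b,\qquad \xi=\partial_x\rho .\tag{4}$$

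One therefore looks for $\phi$ with $\Pi\ge0$. Both standard choices fail for (3), however small $\eta$ is.

If $\phi$ is quadratic, each term of (4) must be non-negative by itself. Each row of $\phi''$ is then a multiple $w_b$ of the same row of $\mathsf S$. Since $\phi''$ is symmetric and $(\beta+\eta)^3\neq(\beta-\eta)^3$, we get $w=0$.

If $\phi=\sum_aw_a\rho_a\ln\rho_a$, with weights of any sign, then $\Pi=\sum_aw_a\xi_a(\mathsf S\xi)_a$. Non-negativity requires $w_a\le0$ and, for $a\ne b$,

$$4w_aw_b\ \ge\ (w_aS_{ab}+w_bS_{ba})^2\ \ge\ 4w_aw_b(\beta^2-\eta^2).$$

As $\beta^2-\eta^2>1$, again $w=0$. Sums of the two types fail as well, because one dominates at high and the other at low density. Nevertheless, we will see that this system optimizes a quantity exactly when $\eta$ is small.

## 3 The Macroscopic Equations

We call (1) with (2) the *contact model*. In its unstable regime the shortest waves grow fastest [1], so our statements about it concern smooth solutions for as long as they exist. In the *finite-range model*, we put $c=1$ and replace (2) by

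$$S_a(x,t)=\sum_bS_{ab}\int K(x-x')\,\rho_b(x',t)\,dx',\tag{5}$$

with a smooth, even, periodic kernel $K$. This model has a unique global solution for all non-negative initial measures, including point clusters, by the argument of [12]. We denote the population sizes by $N_a>0$.

The matrix $\mathsf S$ is *symmetrizable* if $w_aS_{ab}=w_bS_{ba}$ for some constants $w_a>0$, and *antisymmetrizable* if $w_aS_{ab}=-w_bS_{ba}$ instead. If $S_{ab}$ and $S_{ba}$ always have the same sign or vanish together, Kolmogorov's criterion [13] applies: $\mathsf S$ is symmetrizable exactly if the product of its entries around every simple cycle is the same in both directions. For $A\ge3$, this is exceptional.

We call $\mathsf S$ *regular* if all its principal minors are non-zero, which is the generic case. We call it *irreducible* if every population feels every other one, directly or through a chain of non-zero entries.

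## 4 Self-Optimization

For the contact model, let

$$P=2\sum_a\int c\,\rho_a\,(\partial_xS_a)^2dx,\qquad \varepsilon=\max_{a,b}|S_{ab}-S_{ba}| .$$

The result of [1] is that $S(t)=\sum_a\int\rho_aS_a\,dx$ satisfies $dS/dt=P$ if $\varepsilon=0$. We will prove the following.

**Result I.** *For every compact set of regular matrices there is a constant $C$ with this property. Each matrix in the set has weights $w_a(\rho)$, smooth for positive densities and depending only on their ratios, such that $|w_a-1|\le C\varepsilon$ and*

$$\Phi(t)=\sum_a\int w_a(\rho)\,\rho_a\,S_a\,dx\tag{6}$$

*satisfies*

$$(1-C\varepsilon)\,P\ \le\ \frac{d\Phi}{dt}\ \le\ (1+C\varepsilon)\,P\tag{7}$$

*along every smooth positive solution. In particular, $\Phi$ is an exact Lyapunov function for all matrices sufficiently close to a regular symmetric one.*

Neighbourhoods of regular symmetrizable matrices are covered too, since their constant weights can be absorbed in the units of the densities. Below, $C$ may change from line to line, and $|\rho|=\sum_a\rho_a$. By compactness, it is enough to obtain uniform constants near each regular matrix.

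**Reduction to a function of the densities.** Since $\mathsf S$ is invertible, the successes can serve as linear coordinates instead of the densities. We write $\partial_b=\partial/\partial\rho_b$, and $\delta_a$ for the derivative with respect to $S_a$ at fixed other successes. We will construct a function $\phi$, smooth for positive densities and homogeneous of degree two, with

$$\delta_a\phi=\rho_a+g_a,\qquad |g_a|\le C\varepsilon\rho_a,\qquad |\partial_bg_a|\le C\varepsilon\min\Big(1,\frac{\rho_a}{\rho_b}\Big).\tag{8}$$

This suffices. By Euler's relation, $2\phi=\sum_aS_a\delta_a\phi$, so $\Phi=2\int\phi\,dx$ has the form (6) with $w_a=1+g_a/\rho_a$. Partial integration and $\partial_x(\partial_b\phi)=\sum_a(\partial_b\delta_a\phi)\,\partial_xS_a$ give

$$\frac{d\Phi}{dt}=P+2\sum_{a,b}\int c\,\rho_b\,(\partial_bg_a)\,\partial_xS_a\,\partial_xS_b\,dx .$$

By (8), $\rho_b|\partial_bg_a|\le C\varepsilon\sqrt{\rho_a\rho_b}$, and (7) follows from the Cauchy–Schwarz inequality.

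The difficulty in (8) is that $g_a$ must vanish together with $\rho_a$. Where a population is rare, $P$ gives almost no control of $\partial_xS_a$, so even a small error cannot be absorbed. Segregation produces just these regions.

**Eliminating populations.** Divide the populations into a non-empty group $L$ and the rest $R$, and put

$$u=\mathsf S_{LL}^{-1}(S_a)_{a\in L}=\rho_L+\mathsf S_{LL}^{-1}\mathsf S_{LR}\,\rho_R,\qquad \mathsf T=\mathsf S_{RR}-\mathsf S_{RL}\mathsf S_{LL}^{-1}\mathsf S_{LR}.$$

Then

$$\mathsf T\rho_R=(S_a)_{a\in R}-\mathsf S_{RL}\,u .\tag{9}$$

The Schur complement $\mathsf T$ is regular, because its principal minors are ratios of principal minors of $\mathsf S$. We mark objects belonging to $\mathsf T$ by a hat. According to (9), *for $a\in R$ the derivative $\delta_a$ leaves $u$ fixed and acts on functions of $\rho_R$ as $\hat\delta_a$.*

**An adapted partition of unity.** Near every regular matrix there are $\kappa>0$ and functions $n_1,\dots,n_A\ge0$ with the following properties. They are homogeneous of degree one in $\rho$ and jointly smooth in $(\mathsf S,\rho)$ for $\rho\ge0$, $\rho\neq0$. Their sum $n$ is positive, and

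$$\rho_a<\kappa|\rho|\quad\Longrightarrow\quad n_a=0\ \text{ and }\ \delta_an_k=0\text{ for all }k .\tag{10}$$

We show this by induction, starting with $n_1=\rho_1$ and $\kappa=1$ for $A=1$. Fix $\rho^*\ge0$ with $|\rho^*|=1$, and let $L=\{a:\rho_a^*>0\}$. Let $\hat n(\rho_R)$ be the sum belonging to $\mathsf T$, which is bounded above and below by positive multiples of $|\rho_R|$. We set $\hat n=0$ if $\rho_R=0$ or $R$ is empty.

Choose a smooth $\theta\ge0$ that equals 1 on $[0,1]$ and 0 on $[2,\infty)$. With $\ell=\sum_{a\in L}u_a$ and a small $r>0$, define

$$f=\ell\;\theta\!\left(\frac{\|u/\ell-\rho_L^*\|^2}{r^2}\right)\theta\!\left(\frac{\hat n(\rho_R)}{r\ell}\right)$$

for $\ell>0$, and $f=0$ otherwise. Then $f(\rho^*)=1$. On the support of $f$ we have $\rho=\ell\rho^*+O(r\ell)$, so $\ell$ and all $\rho_a$ with $a\in L$ are comparable to $|\rho|$ there. The function $f$ is smooth, since its last factor is constant near $\rho_R=0$.

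For $a\in L$, the function $f$ vanishes where $\rho_a/|\rho|$ is small. For $a\in R$, the derivative $\delta_af$ is proportional to $\theta'(\hat n/r\ell)\,\hat\delta_a\hat n$. The first factor vanishes unless $|\rho_R|$ is comparable to $|\rho|$, and the second vanishes unless $\rho_a\ge\hat\kappa|\rho_R|$. Thus, for every $a$, we have $\delta_af=0$ where $\rho_a/|\rho|$ is small enough.

Finitely many of the sets $\{f>0\}$ cover the simplex $|\rho|=1$, and they still do so for nearby matrices. Assign each of these functions to one index $k$ of its group $L$, and let $n_k$ be the sum of those assigned to $k$. This proves (10).

The functions $\chi_k=n_k/n$ add up to one and also satisfy (10). By homogeneity, their derivatives of order $j$ are bounded by $C|\rho|^{-j}$.

**Construction of $\phi$.** We use a second induction. For $A=1$, take $\phi=S_{11}\rho_1^2/2$. For $A>1$, eliminate a single population, $L=\{k\}$. The matrix $T_{ab}=S_{ab}-S_{ak}S_{kb}/S_{kk}$ has an asymmetry of at most $C\varepsilon$, so it has a function $\hat\phi$ satisfying (8). Put

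$$\phi_k=\frac{S_k^2}{2S_{kk}}+\hat\phi(\rho_R).$$

From (9) we obtain $\delta_a\phi_k=\rho_a+g^k_a$, where $g_a^k=\hat g_a(\rho_R)$ for $a\neq k$, and

$$g_k^k=\frac1{S_{kk}}\sum_{a\ne k}\big[(S_{ka}-S_{ak})\,\rho_a-S_{ak}\,\hat g_a\big].$$

For $a\ne k$, the bounds (8) are inherited. Moreover, $|g_k^k|\le C\varepsilon|\rho|$ and $|\partial_bg_k^k|\le C\varepsilon$. Hence $\phi_k$ satisfies (8) wherever $\rho_k\ge\kappa|\rho|$, and in particular on the support of $\chi_k$.

The functions $\phi_k$ differ little from each other. By Euler's relation,

$$\psi_k:=\phi_k-\tfrac12\sum_a\rho_aS_a=\tfrac12\sum_aS_a\,g_a^k,$$

so that $|\psi_k|\le C\varepsilon|\rho|^2$ and $|\partial_b\psi_k|\le C\varepsilon|\rho|$. We now define $\phi=\sum_k\chi_k\phi_k$. Since $\sum_k\delta_a\chi_k=0$,

$$g_a=\sum_k\chi_k\,g_a^k+\sum_k(\delta_a\chi_k)\,\psi_k .$$

The first sum obeys the bounds (8), because $|g_a^k\,\partial_b\chi_k|\le C\varepsilon\rho_a/|\rho|$ and $\rho_a/|\rho|\le\min(1,\rho_a/\rho_b)$. The second sum vanishes identically for $\rho_a<\kappa|\rho|$. Elsewhere it is bounded by $C\varepsilon|\rho|$, and its derivatives by $C\varepsilon$, which gives (8) at the cost of a factor $1/\kappa$. This completes the proof.

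The argument is unchanged in higher-dimensional spaces. For solutions that are only non-negative, apply it to $\phi(\rho_1+\tau,\dots,\rho_A+\tau)$ and let $\tau\downarrow0$. This gives (7) in time-integrated form, with $\phi$ extended by continuity.

## 5 The Relation with Game Theory

Symmetrizable matrices correspond to weighted potential games [14], and antisymmetrizable ones to weighted zero-sum games. For games close to a potential game, the established approach [15] keeps the unperturbed potential. It yields convergence to a set of approximate equilibria whose size depends on the perturbation. Result I differs in two respects:

1. The potential itself is corrected, so the error in (7) is relative. It disappears as the motion comes to rest.
2. The weights depend on the local composition. The relation $\delta_a\phi=w_a\rho_a$ says that additional success for a population counts roughly in proportion to how many of its members are present.

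Homogeneous Lyapunov functions with oblique derivative conditions on the faces of an orthant were used by Dupuis and Williams [16] for reflected Brownian motion. Separable entropies have been glued near vanishing densities in [17,8], for systems already known to have an entropy. The recursion over Schur complements is what allows us to proceed when none is known.

## 6 Self-Organization Without Optimization

We turn to the finite-range model, with $I=1$. We call it *self-optimizing* if some real function of the state never decreases along solutions, and stays constant only on solutions that are at rest or are rigidly translated. We require neither locality nor continuity of this function. A single periodic solution that changes its shape rules it out.

**Result II.** *There is a dense set of kernels, which is a countable intersection of open sets in the space of even $C^\infty$ functions, with this property. For every such kernel, every irreducible $\mathsf S$ of any size, and all $N_a>0$, the system is self-optimizing if and only if $\mathsf S$ is symmetrizable. Otherwise it has a periodic solution that changes its shape.*

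*Moreover, let $\mathsf S$ be irreducible and neither symmetrizable nor antisymmetrizable, and fix the $N_a$. Then, for a non-empty open set of kernels, there is such an oscillation that attracts all mirror-symmetric states obtained from it by small displacements of mass. These include smooth densities.*

For symmetrizable matrices, the known function $\sum_aw_a\int\rho_aS_a\,dx$ grows at the rate $2\sum_aw_a\int\rho_a(\partial_xS_a)^2dx$, which vanishes only at rest. So let $\mathsf S$ be irreducible and not symmetrizable. We first design a kernel that produces a Hopf bifurcation, in the spirit of the realization method for parabolic equations [18]. As in [11], mirror symmetry removes the translations, but our bifurcation starts from a clustered state.

**Cluster equations.** Split each population into two halves, labelled $i=1,\dots,2A$, and let $a(i)$ be the population of half $i$. Place each half in two equal point clusters at $\pm x_i$. This solves (1) and (5) exactly if

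$$\dot x_i=\sum_j\sigma_{ij}\big[K'(x_i-x_j)+K'(x_i+x_j)\big],\qquad \sigma_{ij}=\tfrac14S_{a(i)a(j)}N_{a(j)} .\tag{11}$$

Choose rationally independent $x_i^*\in(0,\frac14)$. The points $0$, $2x_i^*$ and $|x_i^*\pm x_j^*|$ with $i<j$ are distinct, so $K$ can be prescribed independently near each of them. We take $K$ constant near $0$ and $2x_i^*$, which removes the terms $j=i$. Near $x_i^*\pm x_j^*$, we take $K'$ linear, with a zero at that point and with slope $(\pm e_{ij}-d_{ij})/2$. Here $d$ and $e$ are arbitrary symmetric arrays. For small $y=x-x^*$, equation (11) becomes $\dot y=\mathsf Jy$ with

$$J_{ij}=\sigma_{ij}e_{ij}\quad(i\neq j),\qquad J_{ii}=-\gamma_i,\qquad \gamma_i=\sum_{j\ne i}\sigma_{ij}d_{ij}.$$

The off-diagonal part of $\sigma$ is irreducible. It is symmetrizable or antisymmetrizable only if $\mathsf S$ is. Indeed, suppose $v_i\sigma_{ij}=\pm v_j\sigma_{ji}$ for $i\ne j$, with $v>0$. Summing over the halves gives $w_aS_{ab}=\pm w_bS_{ba}$ for $a\neq b$, where $w_a=\sum_{a(i)=a}v_i/N_a$. With the minus sign, the relation between two halves of one population also gives $S_{aa}=0$.

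Since $\sum_iv_i\gamma_i=\sum_{i<j}d_{ij}(v_i\sigma_{ij}+v_j\sigma_{ji})$, the attainable vectors $\gamma$ are those orthogonal to

$$Z=\{v:\ v_i\sigma_{ij}=-v_j\sigma_{ji}\ \text{ for all } i\ne j\}.$$

By irreducibility, a non-zero element of $Z$ has no zero component, so $\dim Z\le1$. Therefore, *all $\gamma_i$ can be made positive unless $Z$ contains a positive vector.*

**An oscillatory instability.** We call a pair $i\ne j$ a link if $\sigma_{ij}$ or $\sigma_{ji}$ is non-zero. A link is positive, negative or one-way according to whether $\sigma_{ij}\sigma_{ji}$ is positive, negative or zero.

In each of the following four cases, we vary $d$ and $e$ so that a simple non-real pair of eigenvalues of $\mathsf J$ crosses the imaginary axis transversally, while no other eigenvalue lies on it. We relabel the clusters as convenient. Entries of $e$ that are not mentioned are zero, so the clusters not involved contribute the eigenvalues $-\gamma_i$.

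1. *All links have the same sign $s=\pm1$, and $(|\sigma_{ij}|)$ is not symmetrizable.* Then $Z=\{0\}$, and we take all $\gamma_i=1$. Kolmogorov's criterion gives a simple cycle $1,\dots,k$ with $k\ge3$ and $\prod_i|\sigma_{i+1,i}/\sigma_{i,i+1}|=h^k$, where $0<h<1$.

   For $G>0$, choose $e$ on this cycle so that $J_{i,i+1}J_{i+1,i}=shG^2$ and $\prod_iJ_{i,i+1}<0$. This product then equals $-G^k$. The block of the cycle is diagonally similar to $-1+G(\mathsf U+sh\,\mathsf U^{-1})$, where $\mathsf U$ is the cyclic shift with one sign reversed. Its eigenvalues are
   $$\lambda=-1+G(\zeta+sh\,\bar\zeta),\qquad\zeta^k=-1 .\tag{12}$$
   As $G$ grows, the simple non-real pair with $\zeta=e^{\pm i\pi/k}$ crosses first.

2. *There is a one-way link.* Again $Z=\{0\}$, and we take all $\gamma_i=1$. By irreducibility, the link closes a simple path: $\sigma_{12}\cdots\sigma_{k-1,k}\,\sigma_{k1}\ne0$ and $\sigma_{1k}=0$, with $k\ge3$.

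   Put $e_{i,i+1}=\tau>0$ for $i<k$, and choose $e_{k1}$ so that $J_{12}\cdots J_{k1}=-G^k$. The characteristic polynomial of the block is $Q_\tau(\lambda)+G^k$. Here $Q_\tau$ belongs to the tridiagonal part and tends to $(\lambda+1)^k$ as $\tau\to0$. The limiting roots are (12) with $h=0$, and their crossing persists for small $\tau$.

3. *There is no one-way link, and both signs occur.* By connectedness, there are adjacent links such that $\{1,2\}$ is positive and $\{2,3\}$ is negative. The positive link excludes a positive vector in $Z$, so we can choose $\gamma>0$. Changing $d_{12}$ in the right direction raises $\gamma_1$ and $\gamma_2$ and nothing else, so we may assume $\gamma_1>\gamma_3$.

   The characteristic polynomial of the block is
   $$(\lambda+\gamma_1)(\lambda+\gamma_2)(\lambda+\gamma_3)-X(\lambda+\gamma_3)+Y(\lambda+\gamma_1),$$
   where $X=\sigma_{12}\sigma_{21}e_{12}^2$ and $Y=-\sigma_{23}\sigma_{32}e_{23}^2$ can take any positive values. For small $|\mu|$, it equals
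   $$Q(\lambda)=[(\lambda-\mu)^2+1]\,(\lambda+\gamma_1+\gamma_2+\gamma_3+2\mu)$$
   if we choose the positive numbers $X=Q(-\gamma_1)/(\gamma_1-\gamma_3)$ and $Y=Q(-\gamma_3)/(\gamma_1-\gamma_3)$. Indeed, the two cubics share their two leading coefficients and agree at $-\gamma_1$ and $-\gamma_3$. The crossing occurs at $\mu=0$.

4. *All links have the same sign, and $(|\sigma_{ij}|)$ is symmetrizable.* The sign must be negative, so $\mathsf S$ is antisymmetrizable. For a link $\{1,2\}$, take $e_{12}=1$ and $\gamma_1=\gamma_2=-\mu$. This gives the eigenvalues $\mu\pm i|\sigma_{12}\sigma_{21}|^{1/2}$. At least two further clusters remain, so their $\gamma_i$ can be chosen non-zero near $\mu=0$ with $\gamma\perp Z$.

In cases 1 to 3, all $\gamma_i$ are positive, and all other eigenvalues have negative real parts at the crossing.

**The periodic solution.** Fix $\mathsf J$ at the crossing. Let $r$ and $l$ be its right and left eigenvectors for $i\omega$, with $l\cdot r=1$. Changing the slope of $K'$ at one of the points $x_i^*\pm x_j^*$ by $\nu$ adds a real matrix $\nu\,pq^{\mathsf T}$ to $\mathsf J$, where $q\cdot y=y_i\pm y_j$. To first order, this shifts the eigenvalue by $\nu\Gamma$ with $\Gamma=(l\cdot p)(q\cdot r)$.

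Since the crossing is transversal, $\operatorname{Re}\Gamma\ne0$ for at least one of these points. Near that point, we add $\varsigma(\nu z-z^3)$ to $K'$, where $z$ is the displacement from the point and $\varsigma$ is the sign of $\operatorname{Re}\Gamma$. Then

$$\dot y=\mathsf Jy+\varsigma\,p\,\big[\nu\,(q\cdot y)-(q\cdot y)^3\big].$$

There are no quadratic terms. With $y\approx\alpha r+\bar\alpha\bar r$, the normal form on the centre manifold is therefore

$$\dot\alpha=i\omega\alpha+\varsigma\Gamma\big(\nu-3|q\cdot r|^2|\alpha|^2\big)\alpha+\text{higher orders}.$$

The crossing speed is positive and the cubic coefficient has a negative real part. By the Hopf theorem [19], there is a hyperbolic periodic orbit of size $O(\sqrt\nu)$ for small $\nu>0$. It is exponentially stable in cases 1 to 3. It changes the shape of the state, since the distance $2x_i$ between some cluster and its mirror image varies continuously.

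**Attraction of extended distributions.** In cases 1 to 3, replace each cluster by any distribution of the same mass on a short interval near its position on the orbit, keeping the mirror symmetry. In the state $x^*$, the velocity field of population $a(i)$ has the slope $-\gamma_i+O(\nu)$ at $x_i^*$. Hence, as long as all intervals stay in a fixed small neighbourhood of $x^*$, their lengths decay exponentially.

Their left end points obey (11) up to an error bounded by a multiple of the largest length. An exponentially stable orbit keeps solutions close under a small forcing, and attracts them if the forcing tends to zero. So the intervals never leave the neighbourhood, and the state converges to the oscillation. All these properties survive small changes of $K$, which proves the second part of Result II.

**Generic kernels.** Let $\tilde K$ be the kernel just constructed, in any of the four cases. Hyperbolic periodic orbits persist under $C^1$-small perturbations. Thus there are a neighbourhood $U$ of $(\mathsf S,N)$ and $\Delta>0$ such that (11) has a non-constant periodic solution for all parameters in $U$ whenever $\|K'-\tilde K'\|_{C^1}<\Delta$.

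For any kernel, put

$$K_m(x)=\frac1m\sum_{j=0}^{m-1}K\Big(\frac{x+j}m\Big).$$

If $\rho(x,t)$ solves the model with kernel $K_m$, then $\rho(mx,m^2t)$ solves it with kernel $K$ and the same population sizes. Multiplying a kernel by a positive constant only rescales time. Hence shape-changing periodic solutions exist throughout $U$ for all kernels in the open set

$$\mathcal G_U=\{K:\ \|\tau^{-1}K_m'-\tilde K'\|_{C^1}<\Delta\ \text{ for some } m\ge1,\ \tau>0\}.$$

This set is dense. It contains $F(x)+\tau\tilde K(mx)$ for every even trigonometric polynomial $F$ of degree less than $m$ and every $\tau>0$.

Countably many neighbourhoods $U$ cover all pairs $(\mathsf S,N)$ with irreducible, non-symmetrizable $\mathsf S$, for all $A$. By Baire's theorem, the intersection of the corresponding sets $\mathcal G_U$ is dense. This completes the proof.

## 7 Results and Discussion

Let us return to the example (3). At $\eta=0$, its principal minors are $-1$, $1-\beta^2$ and $-(1+2\beta)(\beta-1)^2$. Thus, *for every $\beta>1$ and all sufficiently small $\eta$, the system optimizes the weighted success (6) exactly.*

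Whenever $C\varepsilon<1$, relation (7) excludes smooth travelling waves and oscillations, and it gives $\int_0^\infty P\,dt<\infty$ for every bounded smooth global solution. It also shows that the ordinary success can never fall by more than a multiple of $\varepsilon\sup_t\int|\rho|^2dx$, however long one waits. This makes the suggestion of [1] precise.

By (8), the Hessian of $\phi$ is $\mathsf S+O(\varepsilon)$. Near a negative definite symmetric matrix, where the contact model is parabolic, $-\phi$ is therefore a uniformly convex entropy of Rao type that needs no detailed balance.

Regularity cannot simply be dropped. For $\beta=1$ and any $\eta\ne0$, the matrix (3) has an eigenvector $z$ with a non-zero, purely imaginary eigenvalue. At equal densities, (4) then gives $\Pi(\rho,\operatorname{Re}z)+\Pi(\rho,\operatorname{Im}z)=0$ for every $\phi$. So no local functional has a positive definite production, although the matrix can be arbitrarily close to a symmetric one.

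The exception in the second part of Result II is also needed for attraction to clusters. For antisymmetrizable matrices and smooth densities,

$$\frac d{dt}\sum_aw_a\int\rho_a\ln\rho_a\,dx=\sum_{a,b}w_aS_{ab}\int\partial_x\rho_a\,(K*\partial_x\rho_b)\,dx=0,$$

a cancellation also used in [11]. Each entropy is bounded below, so each remains bounded, and smooth densities cannot approach point clusters.

For purely competitive interactions, perpetual motion can be exhibited for explicit kernels as well. Let $S_{ab}<0$ for all $a\neq b$. Let $K$ vanish beyond the distance $r_0$, with $-K'$ strictly decreasing on some interval $[r_1,r_0]$, where $r_0/2<r_1<r_0$. The usual bump function is an example. *On every sufficiently long ring, a steadily drifting pattern then exists if and only if $\mathsf S$ is not symmetrizable.*

The weighted success excludes drift in the symmetrizable case. Otherwise, take a cycle violating Kolmogorov's criterion and insert excursions $a,b,a$ until all populations occur. After a choice of orientation, this gives a cyclic sequence $a_1,\dots,a_k$ with $\prod_iS_{a_{i+1}a_i}/S_{a_ia_{i+1}}<1$. Repeat it $m$ times around the ring, as point clusters with gaps $l_i\in(r_1,r_0)$. Share each population equally among its clusters, and write their masses as $M_i/m$.

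Only neighbours interact, and cluster $i$ has the velocity

$$-\frac{B_i^+f_i-B_i^-f_{i-1}}m,\qquad f_i=-K'(l_i),\quad B_i^\pm=|S_{a_ia_{i\pm1}}|\,M_{i\pm1}.$$

All velocities equal $-\tau/m$ if $f_i=(\tau+B_i^-f_{i-1})/B_i^+$. Since $\prod_iB_i^-/B_i^+<1$, this recursion has a positive $k$-periodic solution proportional to $\tau$. For small $\tau>0$, it determines admissible gaps, whose sum sweeps out an open interval as $\tau$ varies. The multiples of this interval by $m=1,2,\dots$ cover all large ring lengths, which proves the assertion.

## 8 Summary and Outlook

We have asked how much of the optimality principle of Helbing and Vicsek depends on symmetry. For contact interactions, *the principle survives small asymmetries of a regular matrix exactly*, once the success of each population is given a weight that depends on the local composition. For generic interactions of finite range among irreducibly coupled populations, *symmetrizability is necessary as well as sufficient*. The two findings are compatible, because the oscillations involve clusters narrower than the interaction range, which the contact model does not resolve.

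Several questions remain. The admissible asymmetry in Result I comes from a compactness argument, and we have not determined its largest value. Result II concerns generic kernels, and the stability of the oscillations is established only for an open set of kernels and for mirror-symmetric perturbations. Finally, neither result includes diffusion, for which the corresponding classification is left open.
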